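\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal T}
\newcommand{\cc}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cost}{\mathfrak c}
\newcommand{\esub}{\sqsubset}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fill}{Fill}

\title[Counting finite-order and reducible mapping classes]{Counting finite-order and reducible \\ mapping classes with medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

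\begin{document}

\begin{abstract}
The number of mapping classes that move a point of Teichm\"uller space by at most $R$ grows like $e^{hR}$, where $h$ is the dimension of the space. Dowdall and Masur proved that the exponent drops to $h/2$ for finite-order classes and to $h-1$ for reducible ones. We give a short proof of their theorem, and of their general upper bound in terms of pseudo-Anosov support. Their theory of complexity length is replaced by a single packing inequality. That inequality applies directly to the backtracking along an orbit, so their reconstruction of a mapping class from its branch points is not needed either.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lattice points of a given type}
This paper is about how many mapping classes of each Nielsen--Thurston type are seen in a large ball of Teichm\"uller space. Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures, and assume that $h=6g-6+2p$ is positive. The mapping class group $\Mod(S)$ acts on the Teichm\"uller space $\T(S)$, preserving the Teichm\"uller metric $d$. Put
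\[\Lambda(x,y,R)=\{\phi\in\Mod(S)\mid d(\phi x,y)\le R\}.\]
Athreya, Bufetov, Eskin and Mirzakhani \cite{ABEM} found the exact asymptotics of $|\Lambda(x,y,R)|$. We use only the order of magnitude.

\begin{theorem}[\cite{ABEM}]\label{thm:abem}
For each $x\in\T(S)$ there is $K$ such that $K^{-1}e^{hR}\le|\Lambda(x,x,R)|\le Ke^{hR}$ for all $R\ge0$.
\end{theorem}

The paper \cite{ABEM} is written for closed surfaces. With or without punctures, Theorem~\ref{thm:abem} also follows from Mirzakhani's theorem that the orbit of a filling system of curves $\gamma$ has asymptotically a constant times $L^h$ members of length at most $L$; see \cite{ES}. Indeed, Kerckhoff's formula makes $\ell_x(\phi\gamma)$ comparable to $e^{d(x,\phi x)}$.

Maher \cite{Maher} showed that the proportion of pseudo-Anosov elements in $\Lambda(x,y,R)$ tends to one, and Han \cite{Han-pA,Han-twists} and Honaryar \cite{Honaryar} counted various conjugacy classes. Let $\Lambda_{\mathrm{fo}}$ and $\Lambda_{\mathrm{red}}$ denote the finite-order and the infinite-order reducible elements of $\Lambda$. Their exponents were determined by Dowdall and Masur.

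\begin{theorem}[Dowdall--Masur {\cite[Theorem 1.2]{DM}}]\label{thm:main}
Suppose $S$ is closed, of genus at least $2$. Given $\delta>0$ and $x,y\in\T(S)$, there are $K_1,K_2>0$ such that all large $R$ satisfy
\begin{align*}
K_1e^{hR/2}&\le|\Lambda_{\mathrm{fo}}(x,y,R)|\le K_2e^{(h/2+\delta)R},\\
K_1e^{(h-1)R}&\le|\Lambda_{\mathrm{red}}(x,y,R)|\le K_2e^{(h-1+\delta)R}.
\end{align*}
\end{theorem}

The difficulty lies in the upper bounds, which they deduce from a more general statement. Let $h_\phi$ be the sum of $\dim\T(V)$ over the pseudo-Anosov components $V$ of $\phi$.

\begin{theorem}[Dowdall--Masur {\cite[\S14]{DM}}]\label{thm:general}
Let $S$ be closed or punctured, and let $0\le m\le h$. Given $\delta>0$ and $x,y\in\T(S)$, all large $R$ satisfy
\[\big|\{\phi\in\Lambda(x,y,R)\mid h_\phi\le m\}\big|\le\exp\left(\left(\tfrac{h+m}{2}+\delta\right)R\right).\]
\end{theorem}

The cases $m=0$ and $m=h-2$ give the upper bounds of Theorem~\ref{thm:main}. Our purpose is to give a short proof of both theorems. It uses no result of \cite{DM}.

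\subsection{A heuristic and its obstacle}
If $\phi$ is a finite-order isometry of a tree, it fixes the midpoint of $[x,\phi x]$. This suggests the exponent $h/2$. In Teichm\"uller space, however, the nearest fixed point can be much farther than $d(x,\phi x)/2$ from $x$, and the path from $x$ to $\phi x$ through it can backtrack in subsurfaces \cite[\S3]{DM}.

The model for this behavior is the cyclic shift on a product of $n$ copies of a tree, with the sup metric. A point moved by at most $R$ is a closed $n$-gon in the tree with sides at most $R$. The paths from a central point to the vertices may overlap heavily, so it is wasteful to describe them separately. But their union, the subtree spanned by the vertices, has length at most $nR/2$, because the polygon crosses each of its edges at least twice. Our proof carries this remark over to $\T(S)$.

\subsection{A cost function on Teichm\"uller space}
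By a theorem of Minsky, the region where a multicurve is short is nearly a product of spaces $\T(V)$. We charge $\dim\T(V)$ per unit of distance traveled in each factor. The \emph{cost} $\cost(a,b)$ is the least charge for going from $a$ to $b$ in boundedly many such moves (Definition~\ref{def:cost}). Up to small errors in the exponent, it has two properties.
\begin{itemize}
\item \emph{Packing} (Theorem~\ref{thm:packing}). If pairs $(a_i,b_i)$ project, in every subsurface, to non-overlapping pieces of the geodesic from $x$ to $y$, then $\sum_i\cost(a_i,b_i)\le h\,d(x,y)$.
\item \emph{Counting} (Theorem~\ref{thm:count}). Up to bounded distance, at most $e^r$ points can be reached from a given point at cost $r$.
\end{itemize}
A pair is allowed to project to a single point anywhere in a curve graph. The pairs therefore need not lie near the geodesic from $x$ to $y$, and this freedom is what deals with backtracking.

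\subsection{Summary of the upper bound}
Suppose $\phi$ has finite order and $d(x,\phi x)\le R$. We choose a nearly fixed point $o$ and describe $x$ starting from $o$. Let $u_k$ be the point where the paths from $o$ to $x,\phi x,\dots,\phi^kx$ branch, so that $u_0=x$ and $u_n$ is near $o$ for a bounded $n$. The path from $o$ to $u_k$ contains the paths to $u_{k+1}$ and to $\phi^{-1}u_{k+1}$. Once $u_{k+1}$ is known, we pay only for the remainder. Each remainder has \emph{two} translates between $x$ and $\phi x$, and none of these translates overlap. The total cost is thus at most $hR/2$. In the general case we also pay for the pseudo-Anosov pieces and the Dehn twists.

Several ideas here are due to Dowdall and Masur: weighting subsurface distances by dimension, comparing the weighted sum with $h\,d(x,y)$, using branch points based at a well-chosen fixed point, and saving half of the weight of an annulus. The lower bounds are also theirs. What is new is the packing inequality, which replaces the witness families of \cite[\S\S6--11]{DM}, and its application to the remainders, which removes the multiplicity bound of \cite[\S13]{DM}. Medians in this setting come from Behrstock--Minsky \cite{BM} and Bowditch \cite{Bow13,Bow16}, and the proof of the packing inequality is in the spirit of Bowditch's approximation of finite sets by cube complexes.

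\subsection{A question}
Han's lower bound $Re^{hR/2}$ for multitwists \cite{Han-twists} shows that $e^{\delta R}$ in Theorem~\ref{thm:general} cannot be replaced by a constant, as noted in \cite{DM}. In our proof, only Lemmas~\ref{lem:path} and~\ref{lem:ball} lose more than a polynomial factor.

\begin{question}
Can $e^{\delta R}$ be replaced by a power of $R$?
\end{question}

\subsection{Outline}
The lower bounds are in \S\ref{sec:lower}. We state the results that we quote in \S\ref{sec:background} and draw three consequences in \S\ref{sec:prelim}. The two properties of cost are proved in \S\S\ref{sec:packing}--\ref{sec:count}. The points $o$ and $u_k$ are built in \S\ref{sec:root}, and Theorem~\ref{thm:general} is proved in \S\ref{sec:upper}.

\section{Lower bounds}\label{sec:lower}

Changing $x$ and $y$ changes $d(\phi x,y)$ by a bounded amount. In both theorems we may therefore take $x=y=x_0$ for any convenient point $x_0$. In this section $S$ is closed and we follow \cite[\S2]{DM}, where the finite-order example is credited to Margalit. The notation for product regions is explained in \S\ref{sec:products}.

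\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
Form $S$ by gluing opposite sides of a regular $(4g+2)$-gon, and let $\phi_0$ be the rotation of order $4g+2$. The quotient is a sphere with three cone points, so $\phi_0$ has a unique fixed point $x_0\in\T(S)$. If $d(x_0,wx_0)\le R/2$, then $w\phi_0w^{-1}$ fixes $wx_0$ and so moves $x_0$ by at most $R$. This conjugate determines $wx_0$, and hence determines $w$ up to the finite stabilizer of $x_0$. Theorem~\ref{thm:abem} gives the first bound.

Next let $\alpha$ be a nonseparating curve, let $V=S\setminus\alpha$, and choose $x_0$ with $\ell_{x_0}(\alpha)=\epsilon_0$. The classes fixing both punctures of $V$ have finite index in $\Mod(V)$. By Theorem~\ref{thm:abem}, at least a constant times $e^{(h-2)R}$ of them move $x_0|_V$ by at most $R$. Each has lifts $D_\alpha^k\psi$, $k\in\mathbb Z$, to the stabilizer of $\alpha$, where $D_\alpha$ is the Dehn twist. Since $D_\alpha$ commutes with $\psi$, at most one lift has finite order. The $\alpha$-coordinates of the points $D_\alpha^k\psi x_0$ are evenly spaced along a horocycle. By \eqref{eq:horocycle}, at least a constant times $e^R$ of them are within $R$ of the $\alpha$-coordinate of $x_0$. These lifts move $x_0$ by at most $R+O(1)$, by Theorem~\ref{thm:product}. This gives the second bound.
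\end{proof}

\section{Background}\label{sec:background}

\begin{convention}
The words \emph{bounded} and \emph{near} and the symbol $O(\cdot)$ refer to constants that depend only on $S$, on the base point $x_0$, and on the numerical parameters of the statement at hand. They never depend on a radius, a subsurface, a mapping class, or other points. For two numbers or two points, $a\approx b$ means that their distance is bounded.
\end{convention}

\subsection{Domains}
A \emph{domain} is the isotopy class of a connected essential subsurface other than a pair of pants. Annuli and $S$ itself are allowed. The \emph{curves of} a nonannular domain are its essential nonperipheral simple closed curves. The only curve of an annulus is its core, which we also regard as its boundary. We write $Y\esub Z$, and call $Y$ \emph{nested} in $Z$, if each curve of $Y$ is a curve of $Z$. We write $Y\perp Z$, and call the domains \emph{disjoint}, if they are distinct and have disjoint representatives.

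A multicurve \emph{cuts} $Y$ if it cannot be isotoped off $Y$. Thus $\partial Z$ cuts $Y$ unless $Y\esub Z$ or $Y\perp Z$. The \emph{factors} of a possibly empty multicurve $\sigma$ are the annuli about its curves and the components of $S\setminus\sigma$ that are not pants. Each domain is either cut by $\sigma$ or nested in exactly one factor.

The \emph{clusters} of a set $\cR$ of domains are the classes of the equivalence relation on $\cR$ generated by failure to be disjoint. Each cluster \emph{fills} a domain $V$, the smallest in which all its members are nested; see \cite[\S2]{BKMM}. A domain is disjoint from $V$ exactly when it is disjoint from every member of the cluster. Let $\Fill(\cR)$ be the set of domains filled by the clusters. They are pairwise disjoint, so they are among the factors of the multicurve $\partial\cR=\bigcup_{V\in\Fill(\cR)}\partial V$. Chains of subsurfaces have bounded length, so $\Fill$ changes boundedly many times along any decreasing sequence of sets.

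\subsection{Subsurface projections}
Fix $\epsilon_0$ so small that curves of length at most $\epsilon_0$ are disjoint and that the theorems below hold for $S$ and its subsurfaces. For a nonannular domain $Y$, let $\cc(Y)$ be its curve graph and $\T(Y)$ its Teichm\"uller space, with the boundary replaced by punctures. For $p\in\T(S)$, let $p_Y\in\cc(Y)$ be a point of the subsurface projection of a shortest marking of $p$.

For an annulus $Y$ with core $\alpha$, both $\cc(Y)$ and $\T(Y)$ denote the \emph{horoball} $\{\operatorname{Im}z\ge1/\epsilon_0\}$ in the hyperbolic plane of curvature $-4$. The real part of $p_Y$ is the twisting of $p$ about $\alpha$, and its imaginary part is $\max\{1/\epsilon_0,1/\ell_p(\alpha)\}$. We often write $\alpha$ for this annulus. Two points near the boundary of the horoball, whose real parts differ by $t$, are at distance
\begin{equation}\label{eq:horocycle}
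\log(1+|t|)+O(1).
\end{equation}

In all cases put $h_Y=\dim\T(Y)\ge2$. The sum of $h_V$ over the factors $V$ of any multicurve is $h$. A multicurve $\sigma$ that cuts $Y$ has a projection $\sigma_Y\in\cc(Y)$, which lies on the boundary of the horoball when $Y$ is an annulus. We write $d_Y(p,q)$ for the distance from $p_Y$ to $q_Y$ and $[p,q]_Y$ for a geodesic between them. The phrase ``$p\approx q$ in $Y$'' means $p_Y\approx q_Y$. All projections are $\Mod(S)$-equivariant up to bounded error.

\begin{theorem}\label{thm:proj}
There is a constant $E=E(S)$ with the following properties.
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} Each $\cc(Y)$ is $E$-hyperbolic, and $d_Y(p,q)\le E\,d(p,q)+E$. Non-crossing multicurves that both cut $Y$ have projections at most $E$ apart.
\item\label{P2} If $\partial Z$ cuts $Y$ and $d_Z(p,q)>E$, then $(\partial Z)_Y$ is within $E$ of $[p,q]_Y$.
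\item\label{P3} If $d_Y(p,q)\le B$ for all $Y$, then $d(p,q)$ is bounded in terms of $B$.
\item\label{P4} Any $p,q,r\in\T(S)$ have a \emph{median} $\mu(p,q,r)\in\T(S)$, whose projection to every $\cc(Y)$ is within $E$ of each of $[p,q]_Y$, $[q,r]_Y$ and $[r,p]_Y$.
\end{enumerate}
\end{theorem}

Here \ref{P1} is due to Masur and Minsky \cite{MM1,MM2}. Property \ref{P2} combines their bounded geodesic image theorem with Behrstock's inequality \cite{Behrstock}, and \ref{P3} follows from Rafi's distance formula \cite[Theorem 6.1]{Rafi07}. For the formulation with horoballs see \cite{Durham,EMR}, and for \ref{P4} see \cite{Bow16} or \cite[\S7]{BHS}.

Boundedly many points of a hyperbolic space, together with the geodesics between them, are approximated by a metric tree with bounded additive error \cite[\S6.1]{Gromov}. We therefore check statements about the projections of boundedly many points and their medians \emph{in a tree}. They then hold in $\cc(Y)$ up to bounded error.

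\subsection{Product regions}\label{sec:products}
For each $p\in\T(S)$ and each domain $V$ there is a point $p|_V\in\T(V)$ with $(p|_V)_Y\approx p_Y$ for all $Y\esub V$. This is a case of the realization theorem \cite{BKMM,EMR}; see also \cite[\S5]{BHS}. By \ref{P3}, applied in $V$, the map $p\mapsto p|_V$ is well defined and equivariant up to bounded error, and it sends nearby points to nearby points. Write $d_{\T(V)}(p,q)$ for the distance from $p|_V$ to $q|_V$.

Let $Q(\sigma)\subset\T(S)$ be the set where each curve of $\sigma$ has length at most $\epsilon_0$. In particular $Q(\emptyset)=\T(S)$. If $p\in Q(\sigma)$, then $p_Y\approx\sigma_Y$ for every $Y$ cut by $\sigma$.

\begin{theorem}[Minsky \cite{Minsky}]\label{thm:product}
Fenchel--Nielsen coordinates identify $Q(\sigma)$ with the product of the spaces $\T(V)$ over the factors $V$ of $\sigma$. The $V$-coordinate of $p$ is near $p|_V$, and all $p,q\in Q(\sigma)$ satisfy
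\[d(p,q)\approx\max_Vd_{\T(V)}(p,q),\]
with errors depending only on $S$.
\end{theorem}

The formula persists, with a larger error, for points near $Q(\sigma)$.

\subsection{Teichm\"uller geodesics}
Call $(x,p,q,y)$ \emph{aligned in $Y$} if
\[d_Y(x,p)+d_Y(p,q)+d_Y(q,y)\approx d_Y(x,y).\]

\begin{theorem}[Rafi]\label{thm:rafi}
Let $\gamma\colon[0,R]\to\T(S)$ be a geodesic from $x$ to $y$.
\begin{enumerate}
\item \textup{\cite[Theorem B]{Rafi14}} If $s\le t$, then $(x,\gamma(s),\gamma(t),y)$ is aligned in every nonannular domain.
\item \textup{\cite[Corollary 3.3, Proposition 3.7]{Rafi07}} Each curve $\alpha$ has a possibly empty closed interval $I_\alpha\subset[0,R]$ such that $\gamma(I_\alpha)\subset Q(\alpha)$, and such that on each component of $[0,R]\setminus I_\alpha$ the projection of $\gamma$ to $\cc(\alpha)$ has bounded diameter.
\end{enumerate}
\end{theorem}

\subsection{Normal form}\label{sec:normal}
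Let $\sigma_0$ be the canonical reduction system of $\phi\in\Mod(S)$; see \cite[Chapter 13]{FM}. There is $N=N(S)$ such that $\phi^N$ preserves each curve of $\sigma_0$ and each component of $S\setminus\sigma_0$, and is trivial or pseudo-Anosov on each component. We call the component \emph{periodic} or \emph{pseudo-Anosov} accordingly. If both sides of $\alpha\in\sigma_0$ are periodic, then $\phi^N$ twists nontrivially about $\alpha$. We also use Nielsen's theorem that a finite-order class has a fixed point in Teichm\"uller space, and the fact that translation lengths of pseudo-Anosov classes on a given curve graph have a positive lower bound \cite[Proposition 4.6]{MM1}.

\section{Preliminaries -- rectangles, supports, and monotone paths}\label{sec:prelim}

The first two lemmas are versions of familiar facts about product regions; compare \cite{BKMM,Bow16}. The first says that the two directions of a rectangle are carried by disjoint domains.

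\begin{lemma}[Rectangles]\label{lem:rect}
Let $p,q,p',q'\in\T(S)$ and $A,B\ge0$. If domains $Y,Z$ satisfy
\begin{align*}
d_Z(p,p'),\ d_Z(q,q')&\le A, & d_Z(p,q)&>2A+2E,\\
d_Y(p,q),\ d_Y(p',q')&\le B, & d_Y(p,p')&>2B+2E,
\end{align*}
then $Y\perp Z$.
\end{lemma}
\begin{proof}
If $Y=Z$, then $B>2A$ and $A>2B$, which is impossible. So if $Y$ and $Z$ are not disjoint, the boundary of one cuts the other. By the symmetry exchanging $q$ with $p'$, we may assume that $\partial Z$ cuts $Y$. Both $d_Z(p,q)$ and $d_Z(p',q')$ exceed $E$. By \ref{P2}, $(\partial Z)_Y$ is within $B+E$ of both $p_Y$ and $p'_Y$, a contradiction.
\end{proof}

\begin{lemma}[Supports]\label{lem:support}
Let $\cR$ be a set of domains. Suppose $d_Y(p,q)>E$ for $Y\in\cR$ and $d_Y(p,q)\le B$ for $Y\notin\cR$. Then $p$ and $q$ are near $Q(\partial\cR)$, and $p|_W\approx q|_W$ for each factor $W$ of $\partial\cR$ that is not in $\Fill(\cR)$.
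\end{lemma}
\begin{proof}
Put $\sigma=\partial\cR$ and let $Y$ be cut by $\sigma$. Then $Y$ is not nested in any member of $\cR$; in particular $d_Y(p,q)\le B$. It fails to be disjoint from some member of $\Fill(\cR)$, and hence from some $Z\in\cR$. So $\partial Z$ cuts $Y$, and \ref{P2} and \ref{P1} give $p_Y\approx(\partial Z)_Y\approx\sigma_Y$. The point of $Q(\sigma)$ with coordinates $p|_V$ is thus near $p$ in every domain, and so is near $p$ by \ref{P3}. The same holds for $q$. The last assertion is \ref{P3} in $W$, since no member of $\cR$ is nested in $W$.
\end{proof}

Theorem~\ref{thm:rafi} does not give alignment in horoballs. We obtain it by straightening the long excursions.

\begin{lemma}[Monotone paths]\label{lem:path}
Let $\delta>0$, let $x,y\in\T(S)$, and put $R=d(x,y)$. There are points $z_t$, $0\le t\le R$, with $z_0\approx x$ and $z_R\approx y$, such that for $s\le t$ the tuple $(x,z_s,z_t,y)$ is aligned in every domain and
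\[d(z_s,z_t)\le(1+\delta)(t-s)+O(1).\]
\end{lemma}
\begin{proof}
Let $\gamma$ be the geodesic from $x$ to $y$, and let $\tau$ be a large number, chosen below in terms of $\delta$. Call a curve $\alpha$ \emph{persistent} if $|I_\alpha|\ge\tau$. For such a curve, let $g_\alpha\colon I_\alpha\to\cc(\alpha)$ be the constant speed geodesic that agrees with the projection of $\gamma$ at the ends of $I_\alpha$. By Theorem~\ref{thm:product} its speed is at most $1+E_1/\tau$, where $E_1=E_1(S)$.

Let $\sigma_t$ be the multicurve of persistent curves $\alpha$ with $t\in I_\alpha$. Obtain $z_t$ from $\gamma(t)\in Q(\sigma_t)$ by changing the $\alpha$-coordinate to $g_\alpha(t)$ for each $\alpha\in\sigma_t$. In the annulus about a persistent curve, $z_t$ stays near $x$, then follows $g_\alpha$, then stays near $y$. In every other domain $z_t\approx\gamma(t)$, and in every other annulus $\gamma$ has projection of diameter $O(\tau)$. Together with Theorem~\ref{thm:rafi}, this proves alignment.

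Subdivide $[s,t]$ at the endpoints of the intervals of persistent curves. On the interior of a piece $[u,v]$ the multicurve is a constant $\sigma$, and $z_u,z_v,\gamma(u),\gamma(v)$ all lie in $Q(\sigma)$. Each curve of $\sigma_u\setminus\sigma$ has $u$ as an endpoint of its interval. Hence $z_u|_V\approx\gamma(u)|_V$ for each nonannular factor $V$ of $\sigma$, with error independent of $\tau$, and likewise at $v$. Theorem~\ref{thm:product} gives
\[d(z_u,z_v)\le(1+E_1/\tau)(v-u)+E_2,\qquad E_2=E_2(S).\]
If the interval of a persistent curve meets a window of length $\tau$, it contains an end of the window. At most $h/2$ curves are short at once, so the window contains at most $2h$ subdivision points. Summing over the pieces proves the lemma once $(E_1+2hE_2)/\tau\le\delta$.
\end{proof}

\section{Bounding the cost of packed pairs}\label{sec:packing}

\begin{definition}[Cost]\label{def:cost}
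Let $C\ge1$. A \emph{$C$-move} from $p$ to $q$ is a choice of multicurve $\sigma$, possibly empty, such that $p$ and $q$ are within $C$ of $Q(\sigma)$. Its cost is
\[\sum_{V\text{ a factor of }\sigma}h_V\,d_{\T(V)}(p,q).\]
Let $\cost_C(a,b)$ be the infimum of the total cost of a chain of at most $C$ successive $C$-moves from $a$ to $b$.
\end{definition}

The function $\cost_C$ is symmetric, and it is $\Mod(S)$-invariant up to bounded error. Since $h_V\ge2$, Theorem~\ref{thm:product} gives
\begin{equation}\label{eq:costlower}
\cost_C(a,b)\ge2\,d(a,b)-O(1).
\end{equation}

Given $x,y\in\T(S)$, define the \emph{position} of a point $p$ in a domain $Y$ to be
\[\rho_Y(p)=\tfrac12\big(d_Y(x,p)+d_Y(x,y)-d_Y(p,y)\big).\]
In a tree, this is the distance from $x$ to the point of $[x,y]$ nearest to $p$.

\begin{definition}[Packed pairs]
Pairs $(a_1,b_1),\dots,(a_k,b_k)$ of points of $\T(S)$ are \emph{$\theta$-packed in $(x,y)$} if, for every domain $Y$,
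\begin{enumerate}[label=(\roman*)]
\item $d_Y(a_i,b_i)\le\rho_Y(b_i)-\rho_Y(a_i)+\theta$ for each $i$, and
\item any two of the (possibly empty) intervals $[\rho_Y(a_i),\rho_Y(b_i)]$ overlap in length at most $\theta$.
\end{enumerate}
\end{definition}

Condition (i) says that $[a_i,b_i]_Y$ either is bounded or runs forward along $[x,y]_Y$.

\begin{theorem}[Packing]\label{thm:packing}
Given $k$, $\theta$ and $\delta>0$, there is $C$ such that any $k$ pairs that are $\theta$-packed in any $(x,y)$ satisfy
\[\sum_i\cost_C(a_i,b_i)\le(1+\delta)\,h\,d(x,y)+C\quad\text{and}\quad\max_i d(a_i,b_i)\le(1+\delta)\,d(x,y)+C.\]
\end{theorem}

We cut the monotone path from $x$ to $y$ into boundedly many blocks. Each block is a motion in a product region, and each factor of this motion will be used by at most one pair.

\begin{proof}
Take the points $z_t$ of Lemma~\ref{lem:path} at integer times $t$. By alignment they lie near $[x,y]_Y$ in every $Y$, and the nondecreasing function $f_Y(t)=\max_{s\le t}\rho_Y(z_s)$ satisfies $f_Y(t)\approx\rho_Y(z_t)$. We will choose two thresholds, first $K$ and then $L$.

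\smallskip\noindent\emph{Step 1: cutting into blocks.}
Let $w$ be one of the $2k$ points $a_i,b_i$. Put
\[\cA_t(w)=\{Y\mid f_Y(t)<\rho_Y(w)-K\},\qquad\cB_t(w)=\{Y\mid f_Y(t)>\rho_Y(w)+K\}.\]
These are the domains in which the path has not yet reached $w$, and those in which it has passed $w$.

If $K$ is large, then each $Y\in\cA_t(w)$ is disjoint from each $Z\in\cB_t(w)$. To see this, put
\[p=z_t,\qquad q'=\mu(x,y,w),\qquad q=\mu(x,p,q'),\qquad p'=\mu(y,p,q').\]
In any domain, $p$ and $q'$ lie near the geodesic from $x$ to $y$. The point $q$ is near the earlier of the two, and $p'$ is near the later. So $p\approx q$ and $p'\approx q'$ in $Y$, while $p\approx p'$ and $q\approx q'$ in $Z$, with errors independent of $K$. Both $d_Y(p,p')$ and $d_Z(p,q)$ are at least $K-O(1)$. Fix $K$ so large that Lemma~\ref{lem:rect} applies.

The sets $\cA_t(w)$ decrease with $t$. We can therefore divide the integer times into boundedly many \emph{blocks} of consecutive integers, on each of which $\Fill(\cA_t(w))$ is constant for all $2k$ points $w$. Consider a block with first time $s$ and last time $t$. Since $\Fill(\cA_s(w))=\Fill(\cA_t(w))$,
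\begin{equation}\label{eq:perp}
Y\perp Z\qquad\text{for all }Y\in\cA_s(w)\text{ and }Z\in\cB_t(w).
\end{equation}
For the next two steps fix this block, and now write $p=z_s$ and $q=z_t$.

\smallskip\noindent\emph{Step 2: sharing a block among the pairs.}
For $L>2K+\theta$, let
\[\cR=\{Y\mid f_Y(t)-f_Y(s)>L\}.\]
Then $\cR\subset\cA_s(w)\cup\cB_t(w)$. By \eqref{eq:perp}, each cluster of $\cR$ is contained in one of these two sets and misses the other. So for each cluster and each $w$, exactly one of the following holds:
\begin{itemize}
\item $w$ is \emph{before} the cluster: $\rho_Y(w)\le f_Y(s)+K$ for all its members $Y$;
\item $w$ is \emph{after} the cluster: $\rho_Y(w)\ge f_Y(t)-K$ for all its members $Y$.
\end{itemize}
By (i), no cluster has $b_i$ before it and $a_i$ after it. Let $\cR_i$ be the union of the clusters that have $a_i$ before them and $b_i$ after them. By (ii), no cluster lies in two of the sets $\cR_i$. Hence the sets $\Fill(\cR_i)$ are disjoint subsets of $\Fill(\cR)$, and
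\begin{equation}\label{eq:share}
\sum_i\sum_{V\in\Fill(\cR_i)}h_V\le h.
\end{equation}

\smallskip\noindent\emph{Step 3: copying a share.}
Fix $i$, and put $p'=\mu(a_i,b_i,p)$ and $q'=\mu(a_i,b_i,q)$. In a tree, these are the points of $[a_i,b_i]$ nearest to $p$ and $q$, and their distance is the length of $[a_i,b_i]\cap[p,q]$. This has two consequences.
\begin{enumerate}[label=(\alph*)]
\item If $Y\in\cR_i$, then $d_Y(p,p')$ and $d_Y(q,q')$ are at most a constant $A$ that depends on $K$ but not on $L$.
\item If $Y\notin\cR_i$, then $d_Y(p',q')\le L+O(1)$. Indeed, either $Y\notin\cR$, or $a_i$ and $b_i$ are on the same side of the cluster of $Y$.
\end{enumerate}
Now fix $L$ so large that $d_Z(p,q)>2A+2E$ for all $Z\in\cR$. Then Lemma~\ref{lem:support} applies to $p,q$ with the set $\cR$, and to $p',q'$ with the set $\cR_i$.

We claim that $p'|_V\approx p|_V$ and $q'|_V\approx q|_V$ for each $V\in\Fill(\cR_i)$. Let $Y\esub V$. Then $Y$ fails to be disjoint from some $Z$ in the cluster that fills $V$. If $Y\in\cR$, it belongs to that cluster and (a) applies. If $Y\notin\cR$, then $d_Y(p,q)$ and $d_Y(p',q')$ are bounded. Lemma~\ref{lem:rect}, applied to $Y$ and $Z$, then bounds $d_Y(p,p')$, and hence also $d_Y(q,q')$. The claim follows from \ref{P3} in $V$.

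Since $p$ and $q$ are near $Q(\partial\cR)$, the claim and Theorem~\ref{thm:product} give
\[d_{\T(V)}(p',q')\approx d_{\T(V)}(p,q)\le d(p,q)+O(1)\qquad\text{for }V\in\Fill(\cR_i).\]
The points $p'$ and $q'$ are near $Q(\partial\cR_i)$, and they are near each other in its remaining factors. Thus $d(p',q')\le d(p,q)+O(1)$, and for large $C$ the multicurve $\partial\cR_i$ is a $C$-move from $p'$ to $q'$ of cost at most
\begin{equation}\label{eq:block}
d(p,q)\sum_{V\in\Fill(\cR_i)}h_V+O(1).
\end{equation}

\smallskip\noindent\emph{Step 4: summing over the blocks.}
By (i) and \ref{P3}, we have $\mu(a_i,b_i,x)\approx a_i$ and $\mu(a_i,b_i,y)\approx b_i$. By \ref{P1} and \ref{P3}, the map $\mu(a_i,b_i,\cdot)$ sends nearby points to nearby points. So the moves of Step 3 lead from $a_i$ to $b_i$, apart from boundedly many bounded gaps. We fill each gap by a move with $\sigma=\emptyset$, at bounded cost. By Lemma~\ref{lem:path}, the sum of $d(p,q)$ over the blocks is at most $(1+\delta)d(x,y)+O(1)$. This bounds $d(a_i,b_i)$, and with \eqref{eq:share} and \eqref{eq:block} it bounds the total cost.
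\end{proof}

\section{Counting with cost}\label{sec:count}

We need the growth of balls with arbitrary centers. The estimate is due to Eskin and Mirzakhani \cite{EM}. We include a derivation from Theorem~\ref{thm:abem} that covers all domains.

\begin{lemma}\label{lem:ball}
There is $D=D(S)$ such that, for every $\delta>0$ and every domain $V$, each ball of radius $r$ in $\T(V)$ is covered by $O(e^{(h_V+\delta)r})$ sets of diameter at most $D$.
\end{lemma}

We call a set of diameter at most $D$ a \emph{cell}.

\begin{proof}
We induct on $h_V$, enlarging $D$ at each stage by an amount independent of $\delta$. If $h_V=2$, then $\T(V)$ is the plane of curvature $-4$ or a horoball in it, and the lemma follows by comparing areas.

Let $h_V>2$. A curve $\alpha$ of $V$ has at most three factors in $V$, all of smaller dimension. By induction and Theorem~\ref{thm:product}, a ball of radius $s$ contained in $Q(\alpha)\subset\T(V)$ is covered by $O(e^{(h_V+3\delta)s})$ cells. Choose $\tau\ge D$ so large that for $s=\tau+D$ this number is at most $e^{(h_V+4\delta)\tau}$. Put $\epsilon=\epsilon_0e^{-4\tau}$. Call a point \emph{thin} if its shortest curve has length at most $\epsilon$, and \emph{thick} if that length is at least $\epsilon$.

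By Wolpert's inequality $\ell_q\le e^{2d(p,q)}\ell_p$, the ball of radius $2\tau$ about a thin point lies in some $Q(\alpha)$. So the $\tau$-neighborhood of a cell containing a thin point is covered by $e^{(h_V+4\delta)\tau}$ cells. By iteration, the geodesics of length at most $s$ that start in a given cell and stay thin end in $O(e^{(h_V+4\delta)s})$ cells. The thick part is cocompact, so by Theorem~\ref{thm:abem} the geodesics of length at most $s$ that start in a given cell and have thick endpoints end in $O(e^{h_Vs})$ cells.

Cutting a geodesic at its first and last thick points, if it has any, divides it into at most three pieces of these two kinds. If its length is at most $r$, there are $O((1+r)^3)$ possibilities for the kinds of the pieces and their lengths, rounded up to integers. So a ball of radius $r$ is covered by $O(e^{(h_V+5\delta)r})$ cells, and $\delta$ was arbitrary.
\end{proof}

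In particular, a set of bounded diameter is covered by boundedly many cells.

\begin{theorem}[Counting]\label{thm:count}
Fix $C$ and $\delta>0$. For any cell $U\subset\T(S)$ and any $r\ge0$, the points $b$ with $\cost_C(a,b)\le r$ for some $a\in U$ are covered by $O(e^{(1+\delta)r})$ cells.
\end{theorem}
\begin{proof}
Consider first a single $C$-move $\sigma$, of cost at most $r$, from $p\in U$ to $q$. The curves of $\sigma$ have bounded length throughout $U$. A hyperbolic surface of the type of $S$ has boundedly many simple closed geodesics of bounded length, so there are boundedly many choices of $\sigma$.

Next choose the integers $r_V=\lceil d_{\T(V)}(p,q)\rceil$ for the factors $V$ of $\sigma$. They satisfy $\sum h_Vr_V\le r+h$, so the number of choices is polynomial in $r$. By Lemma~\ref{lem:ball}, we can then choose cells containing the points $q|_V$ in
\[O\Big(\exp\sum_V(h_V+\delta)r_V\Big)=O\big(e^{(1+\delta/2)r}\big)\]
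ways. By Theorem~\ref{thm:product}, these confine $q$ to boundedly many cells.

For a chain of at most $C$ moves, round each cost up to an integer, which leaves polynomially many cases, and multiply the estimates for the moves. The polynomial factors are absorbed by $e^{\delta r/2}$.
\end{proof}

\section{Finding a root and branch points}\label{sec:root}

Fix $x_0\in\T(S)$. Let $\phi\in\Mod(S)$ have canonical reduction system $\sigma_0$, and put $x_i=\phi^ix_0$. For a point $o\in\T(S)$ define the \emph{branch points}
\[u_0(o)=x_0,\qquad u_{k+1}(o)=\mu\big(o,u_k(o),x_{k+1}\big).\]
In a tree,
\begin{equation}\label{eq:meet}
[o,u_k(o)]=[o,x_0]\cap\dots\cap[o,x_k].
\end{equation}
That is, $u_k(o)$ is the point nearest to $o$ in the \emph{hull} of $x_0,\dots,x_k$, the union of the geodesics between these points.

\subsection{The root}
Let $\sigma\supset\sigma_0$ be a $\phi$-invariant multicurve that cuts no pseudo-Anosov component. Call a domain \emph{$\sigma$-moving} if it is nested in a pseudo-Anosov component or is the annulus about a curve of $\sigma$. The set of these domains is $\phi$-invariant.

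\begin{proposition}\label{prop:root}
There is $n$, depending only on $S$ and $x_0$, such that each $\phi$ has a multicurve $\sigma$ as above and a \emph{root} $o\in Q(\sigma)$ with these properties:
\begin{enumerate}
\item $o\approx x_0$ in every $\sigma$-moving domain;
\item $\phi o\approx o$ in every other domain;
\item in every domain, $o$ is near the hull of $x_0,\dots,x_n$;
\item $o$ is near the orbit $\Mod(S)\,x_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\alpha\in\sigma_0$, let $Z_\alpha$ be a pseudo-Anosov component adjacent to $\alpha$ if there is one, and the annulus about $\alpha$ otherwise. By \S\ref{sec:normal} and \eqref{eq:horocycle}, there is a multiple $n$ of $N$, depending only on $S$ and $x_0$, such that $d_{Z_\alpha}(x_0,x_n)>E$ for all $\alpha\in\sigma_0$. If $\alpha$ cuts $Y$, then so does $\partial Z_\alpha$. Hence \ref{P2} gives
\begin{equation}\label{eq:through}
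(\sigma_0)_Y\text{ is near }[x_0,x_n]_Y\qquad\text{for every $Y$ cut by $\sigma_0$.}
\end{equation}

By Nielsen's theorem, applied to first return maps, $\phi$ fixes a point in the product of the Teichm\"uller spaces of the periodic components. Let $e\in Q(\sigma_0)$ have these coordinates in the periodic factors, and the coordinates $x_0|_V$ in the other factors $V$. Then $e$ satisfies (1) and (2) for $\sigma_0$.

The point $c=u_n(e)$ satisfies (3). It satisfies (1) for $\sigma_0$ because $e$ does. We check (2). If $\sigma_0$ cuts $Y$, then it also cuts $\phi^{-1}Y$, and \eqref{eq:through} gives $c\approx e$ in both domains. So $\phi c\approx\phi e\approx c$ in $Y$. If $Y$ is nested in a periodic component, then $x_{n}\approx x_0$ and $x_{n+1}\approx x_1$ in $Y$. So the hulls of $x_0,\dots,x_n$ and of $x_1,\dots,x_{n+1}$ nearly coincide. The points $c$ and $\phi c$ are their nearest points to $e$ and to $\phi e\approx e$, and again $\phi c\approx c$ in $Y$.

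It remains to remove the very short curves of $c$. Suppose $\ell_c(\beta)<\epsilon$, where $\epsilon$ is small. The annulus about $\beta$ is not $\sigma_0$-moving, by (1), and it is not cut by $\sigma_0$, since $c\approx e$ in such domains. So $\beta$ is a curve of a periodic component, and its orbit has at most $N$ members. By (2), if $\epsilon$ is small enough, independently of $\phi$, then all of them are shorter than $\epsilon_0$ at $c$. Hence $\sigma_0$ and the orbits of all such curves $\beta$ form an invariant multicurve $\sigma$, and $c_Y\approx\sigma_Y$ whenever $\sigma$ cuts $Y$.

Let $o\in Q(\sigma)$ have coordinates $c|_V$ in the nonannular factors and $x_0|_V$ in the annular ones. Then $o\approx x_0$ in the annuli about $\sigma$, and $o\approx c$ in all other domains. This gives (1)--(3). It also bounds the lengths of all curves at $o$ from below, so (4) follows from Mumford's compactness theorem.
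\end{proof}

\subsection{The packed pairs}
Fix $\sigma$ and $o$ as in Proposition~\ref{prop:root}, and say \emph{moving} for $\sigma$-moving. Write $u_k=u_k(o)$. Then $u_0=x_0$, and $u_n\approx o$ by property (3) and \ref{P3}. For $0\le k<n$ put
\[v_k=\mu(u_k,u_{k+1},x_{-1}).\]
The pair $(v_k,u_k)$ is the remainder described in the introduction.

We also split the motion of the root into parts. Obtain $o^P\in Q(\sigma)$ from $o$ by changing its coordinates in the pseudo-Anosov components to those of $\phi o$. For $\alpha\in\sigma$, obtain $o^\alpha$ by changing only the $\alpha$-coordinate to that of $\phi o$.

\begin{proposition}\label{prop:pairs}
\leavevmode
\begin{enumerate}
\item In a moving domain, $v_k\approx o$. In any other domain $Y$, the geodesic $[o,v_k]_Y$ is at bounded Hausdorff distance from $[o,u_{k+1}]_Y\cup[o,\phi^{-1}u_{k+1}]_Y$.
\item For a bounded $\theta$, the following pairs, taken together, are $\theta$-packed in $(x_0,x_1)$:
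\begin{gather*}
(o,o^P),\qquad(o,o^\alpha)\quad\text{for }\alpha\in\sigma,\\
(\phi^{-k}u_k,\phi^{-k}v_k)\quad\text{and}\quad(\phi v_k,\phi u_k)\quad\text{for }0\le k<n.
\end{gather*}
\end{enumerate}
\end{proposition}
\begin{proof}
In a moving domain $o\approx x_0$, so all the medians $u_k$ and $v_k$ are near $o$. The set of moving domains is invariant, so each pair in the second row has bounded distance in a moving domain. There, one pair in the first row is near $(o,\phi o)\approx(x_0,x_1)$, and the others have bounded distance. Both assertions follow for these domains.

Now let $Y$ be a domain that is not moving. The pairs in the first row have bounded distance in $Y$, and $\phi^so\approx o$ in $Y$ for $|s|\le n$. We may thus argue in a tree that contains $x_{-n},\dots,x_{n+1}$, and in which all these points $\phi^so$ equal $o$. Write $J_i=[o,x_i]$ and $J_{i,j}=J_i\cap\dots\cap J_j$. By \eqref{eq:meet},
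\[[o,\phi^su_k]=J_{s,s+k}.\]
The point $\phi^sv_k$ is the point of $[\phi^su_{k+1},\phi^su_k]$ nearest to $x_{s-1}$. Therefore
\[[o,\phi^sv_k]=J_{s,s+k+1}\cup J_{s-1,s+k}.\]
The case $s=0$ gives (1).

To a point $\xi$ of the tree attach the set of indices $X(\xi)=\{i\mid\xi\in J_i\}$. By the two displayed formulas, $\xi$ lies in the half-open segment $(\phi^sv_k,\phi^su_k]$ exactly when $\{s,\dots,s+k\}$ is a maximal run of consecutive integers in $X(\xi)$. The pairs in the second row correspond to the runs
\[\{-k,\dots,0\}\qquad\text{and}\qquad\{1,\dots,k+1\},\qquad0\le k<n.\]
A set of integers has at most one of these $2n$ sets as a maximal run, so the segments are pairwise disjoint. Those of the first kind lie in $J_0\setminus J_1$ and are oriented toward $o$. Those of the second kind lie in $J_1\setminus J_0$ and are oriented away from $o$. So all of them run forward along $[x_0,x_1]$, which proves (2).
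\end{proof}

\section{The upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $x=y=x_0$. Fix $\delta>0$. Suppose that $d(x_0,\phi x_0)\le R$ and $h_\phi\le m$, and take the points of \S\ref{sec:root}. Proposition~\ref{prop:pairs} lists boundedly many pairs, so Theorem~\ref{thm:packing} applies to them with a constant $C$ independent of $\phi$. Define integers
\[r_P=\lceil\cost_C(o,o^P)\rceil,\qquad r_\alpha=\lceil d_\alpha(o,\phi o)\rceil,\qquad r_k=\lceil\cost_C(v_k,u_k)\rceil.\]
The list contains two translates of each pair $\{v_k,u_k\}$, and \eqref{eq:costlower} gives $\cost_C(o,o^\alpha)\ge2r_\alpha-O(1)$. The first inequality of Theorem~\ref{thm:packing} therefore yields
\[r_P+2\sum_\alpha r_\alpha+2\sum_kr_k\le(1+\delta)hR+O(1).\]
The second yields $d(o,o^P)\le(1+\delta)R+O(1)$. The points $o$ and $o^P$ are joined by the single move $\sigma$, and they differ only in the pseudo-Anosov components. Hence $r_P\le(1+\delta)mR+O(1)$. Averaging the two estimates gives
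\begin{equation}\label{eq:budget}
r_P+\sum_\alpha r_\alpha+\sum_kr_k\le(1+\delta)\frac{h+m}{2}R+O(1).
\end{equation}

By Proposition~\ref{prop:root}(4), there is $w\in\Mod(S)$ with $wo\approx x_0$. Put $\psi=w\phi w^{-1}$. Translate $\sigma$ and the points $o,o^P,u_k,v_k$ by $w$, keeping their names. Now $o\approx x_0$ and $u_0=wx_0$, and $\psi$ plays the role of $\phi$. The costs change by bounded amounts. Since $\phi=w^{-1}\psi w$, it is enough to count the pairs $(\psi,w)$.

The curves of $\sigma$ have bounded length at $x_0$, so there are boundedly many choices of $\sigma$. The number of choices of the integers $r_P,r_\alpha,r_k$ is polynomial in $R$. Fix all of these.

\smallskip\noindent\emph{Counting $\psi$.}
By Theorem~\ref{thm:count}, the point $o^P$ lies in one of $O(e^{(1+\delta)r_P})$ cells. The nonannular coordinates of $\psi o\in Q(\sigma)$ are near those of $o^P$. This holds by definition in the pseudo-Anosov components, and by Proposition~\ref{prop:root}(2) and \ref{P3} in the other nonannular factors. For $\alpha\in\sigma$, the $\alpha$-coordinates of $o$ and $\psi o$ are near the boundary of the horoball, since both points are near the orbit of $x_0$. By \eqref{eq:horocycle}, there are $O(e^{r_\alpha})$ choices for the $\alpha$-coordinate of $\psi o$, up to bounded error. These choices locate $\psi o\approx\psi x_0$ up to bounded error. By proper discontinuity, the number of possibilities for $\psi$ is
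\[O\Big(\exp\Big((1+\delta)r_P+\sum_\alpha r_\alpha\Big)\Big).\]

\smallskip\noindent\emph{Counting $w$.}
Fix $\psi$. Together with $\sigma$, it determines the moving domains. We locate $u_n,u_{n-1},\dots,u_0$ in turn, starting from $u_n\approx o\approx x_0$. Suppose that a cell containing $u_{k+1}$ has been chosen. Proposition~\ref{prop:pairs}(1) then determines every projection of $v_k$ up to bounded error. By \ref{P3}, this confines $v_k$ to boundedly many cells. By Theorem~\ref{thm:count}, there are $O(e^{(1+\delta)r_k})$ choices for a cell containing $u_k$. After $n$ steps we have a cell containing $u_0=wx_0$, which leaves boundedly many choices of $w$.

\smallskip
Multiplying these counts and using \eqref{eq:budget}, we find that the number of elements $\phi$ is at most a polynomial in $R$ times
\[\exp\Big((1+\delta)^2\,\frac{h+m}{2}\,R\Big).\]
As $\delta$ was arbitrary, the theorem follows.
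\end{proof}

A finite-order class has $h_\phi=0$. A reducible class of infinite order has $\sigma_0\ne\emptyset$, and so has $h_\phi\le h-2$. Together with \S\ref{sec:lower}, this completes the proof of Theorem~\ref{thm:main}.

\end{document}
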